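\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\setlist[enumerate]{leftmargin=20pt,itemsep=2pt,topsep=2pt,label=\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Sharp bounds on the time spent away from shocks\\ in viscous scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate how long a bounded solution of a viscous scalar conservation law on the line can stay away, in the local topology, from constants and shocks. If the flux is affine on no interval, the exceptional times in $[0,T]$ have measure $\cO(\log T)$, and this is optimal for each such flux. This proves a conjecture of Gallay and Scheel on the rarity of shock mergers, with the sharp rate and without convexity. For arbitrary smooth fluxes the logarithmic bound fails, and the optimal bound is $\cO(\sqrt T)$. For the time spent away from the equilibria of a Galilean frame we obtain a complete classification: depending on the flux, the worst case is of order $1$, $\log T$, or $\sqrt T$.
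\end{abstract}

\section{Introduction and main results}\label{s:1}

This paper concerns the bounded solutions of
\begin{equation}\label{SCL}
  u_t + f(u)_x \,=\, u_{xx}\,, \qquad t>0\,, \quad x\in\R\,,
\end{equation}
where $f:\R\to\R$ is smooth and need not be convex. We fix a compact interval $K$ of length $|K|>0$ and consider arbitrary measurable initial data $u_0:\R\to K$. The solution is global, smooth for $t>0$, and takes its values in $K$. Locally uniform convergence is measured by the distance
\[
  d(v_1,v_2) \,=\, \sup_{x\in\R}\, e^{-|x|}\,|v_1(x)-v_2(x)|\,.
\]
As in \cite{GSc}, $\omega_0(u_0)$ is the set of limit points of $u(t)=u(t,\cdot)$ as $t\to\infty$, and $\omega(u_0)$ is the set of limits of all sequences $u(t_n,y_n+\cdot)$ with $t_n\to\infty$ and $y_n\in\R$. We denote by $\Sigma_c$ the set of all $\phi:\R\to K$ such that $\phi(x-ct)$ solves \eqref{SCL}. It consists of the constants and the viscous shocks of speed $c$. We also set $\Sigma=\bigcup_c\Sigma_c$.

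When $f''>0$, localized perturbations of a shock converge to a shock, by the work of Il'in and Oleinik \cite{IO}. General bounded data were studied, again for $f''>0$, by Gallay and Scheel. They proved that $\omega(u_0)$ always meets $\Sigma$, and that $\omega(v)$ is the closure of the translates of one shock for each nonconstant $v\in\omega(u_0)$, see \cite[Proposition~1.1]{GSc}. They also showed that the solution itself need not approach $\Sigma$: for Burgers' equation, shocks can merge at the origin along a sequence of times with $t_{j+1}\gg t_j^2$. They conjectured that such events are always rare, so that $u(t)$ approaches $\Sigma$ for ``almost all times'' \cite[Remark~6.3 and Section~7]{GSc}.

The model for this conjecture is a theorem of Gallay and Slijep\v{c}evi\'c on extended dissipative systems \cite{GS1,GS2}. It requires an energy flux whose square is controlled by the dissipation, a property that fails for the usual entropies of \eqref{SCL} because of the transport term. Related results describe Burgers-type dynamics almost everywhere with respect to shift-invariant measures \cite{Sl}, and viscous solutions near a given shock or shock merger, for uniformly convex flux \cite{BCS}. We know of no earlier bound on the frequency of mergers along an arbitrary bounded solution.

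Given speeds $c,V$ with $|c|<V$, and $\epsilon>0$, we define
\begin{align*}
  M_\epsilon(T) \,&=\, \meas\bigl\{t\in[1,T]\,;\, \dist\bigl(u(t,y+\cdot),\Sigma\bigr)>\epsilon \text{ for some } |y|\le Vt\bigr\}\,,\\
  E_\epsilon(T) \,&=\, \meas\bigl\{t\in[1,T]\,;\, \dist\bigl(u(t,ct+\cdot),\Sigma_c\bigr)>\epsilon\bigr\}\,.
\end{align*}
The first quantity detects mergers anywhere in a cone. The second concerns a single Galilean frame, but also detects the passage of a moving shock. Both dominate the time during which $u(t,ct+\cdot)$ is $\epsilon$-far from $\Sigma$. We say that $f$ is {\em nowhere affine} if it is affine on no subinterval of $K$ of positive length. Our main result is:

\begin{prop}\label{p:upper}
There is a constant $C=C(f,K,c,V,\epsilon)$ such that, for all $u_0:\R\to K$ and all $T\ge2$,
\begin{equation}\label{upper}
  M_\epsilon(T)+E_\epsilon(T) \,\le\, \begin{cases}
  C & \text{if $f$ is affine on $K$}\,,\\
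  C\log T & \text{if $f$ is nowhere affine}\,,\\
  C\sqrt T & \text{for any smooth $f$}\,.\end{cases}
\end{equation}
\end{prop}

Thus the solution is close to $\Sigma$ outside a set of times of density zero, whatever the flux. The rates cannot be improved, even for a single solution.

\begin{prop}\label{p:lower}
In each of the following cases there exist $u_0:\R\to K$ and $\epsilon>0$ such that the stated inequality holds for all large $T$.
\begin{enumerate}
\item If $c=f'(u_*)$, where $u_*$ is an interior point of $K$ with $f''(u_*)\neq0$, then
\[
  \meas\bigl\{t\in[1,T]\,;\,\dist\bigl(u(t,ct+\cdot),\Sigma\bigr)>\epsilon\bigr\}\,\ge\,\epsilon\log T\,.
\]
\item If $f$ is neither affine on $K$ nor nowhere affine, then $E_\epsilon(T)\ge\epsilon\sqrt T$ for a suitable speed $c$.
\item Assume that $f$ vanishes at three interior points $\alpha<m<\beta$ of $K$, is negative elsewhere in $(\alpha,\beta)$, is affine near $\alpha$, and satisfies $f''(m)<0<f'(\beta)$. Then $M_\epsilon(T)\ge\epsilon\sqrt T$.
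\end{enumerate}
\end{prop}

The worst-case growth of $E_\epsilon$, over all data and frames, is therefore known for every smooth flux. That of $M_\epsilon$ is exactly $\log T$ for every nowhere affine flux, in particular in the setting of \cite{GSc}. Case c) is due to oscillations of wavelength $\sqrt t$, which survive in the affine range of $f$ and repeatedly split a shock into two pieces that merge again.

Part of the proof is an estimate that involves no threshold $\epsilon$. It is an analogue for \eqref{SCL} of the dissipation bounds in \cite{GS2}.

\begin{prop}\label{p:diss}
There is a constant $C=C(f,K,c)$ such that, for all $u_0:\R\to K$ and all $T\ge2$,
\[
  \int_1^T\!\!\int_\R e^{-|x-ct|}\,|u_t+cu_x|^2\dd x\dd t\,\le\,C\sqrt T\,.
\]
If $f''$ does not vanish on $K$, the right-hand side can be replaced by $C\log T$.
\end{prop}

As a consequence, the Poincar\'e--Bendixson property of \cite{GSc} has the following counterpart without convexity.

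\begin{cor}\label{c:omega}
\begin{enumerate}
\item For any smooth $f$, the set $\omega_0(u_0)$ contains a constant or a steady shock, and every invariant probability measure on $\omega(u_0)$ is carried by $\Sigma_0$.
\item If $f$ is nowhere affine, every entire solution $v:\R^2\to K$ of \eqref{SCL} satisfies
\[
  \sup_{y\in\R}\dist\bigl(v(t,y+\cdot),\Sigma\bigr)+\dist\bigl(v(t),\Sigma_0\bigr)\,\xrightarrow[t\to\pm\infty]{}\,0\,.
\]
In particular $\omega(v_0)\subset\Sigma$ and $\omega_0(v_0)\subset\Sigma_0$ for all $v_0\in\omega(u_0)$.
\end{enumerate}
\end{cor}

Our proofs use the plane curve $x\mapsto(u,f(u)-u_x)$, whose shortening properties were exploited by Bianchini and Bressan \cite{BB1,BB2}. Each merger uses up a definite amount of its length. The length available between times $T$ and $2T$ is $\cO(\sqrt T)$. For nowhere affine fluxes we show that the curve is moreover uniformly close to one of length $\cO(1)$. The bounds on $E_\epsilon$ need further arguments, because a shock can cross the origin without any loss of length.

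\medskip\noindent
\textbf{Outline.} Section~\ref{s:2} collects basic facts, and Section~\ref{s:3} contains the length estimates. The upper bounds and Corollary~\ref{c:omega} are proved in Section~\ref{s:4}, and the examples are constructed in Section~\ref{s:5}. Section~\ref{s:6} lists open questions. Two technical proofs are given in the appendix.

\section{Properties of solutions and their potentials}\label{s:2}

Throughout, $L=\max_K|f'|$, and $C$ denotes constants that do not depend on $u_0$ or $T$.

\paragraph{A priori bounds and symmetries.}
By interior parabolic estimates \cite{LSU}, each derivative of $u$ is bounded for $t\ge1$ by a constant depending only on $f$ and $K$. The translates of $u$ are thus precompact for locally uniform convergence of all derivatives. Since shock speeds are bounded by $L$, the sets $\Sigma$ and $\Sigma_c$ are closed. Similar estimates hold for the linear operator
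\[
  \cL z \,=\, z_t+f'(u)z_x-z_{xx}\,.
\]
If $z$ is bounded and $\cL z=0$ for $t\ge t_0\ge1$, then
\begin{equation}\label{linreg}
  |z|+|z_t|+|z_x|+|z_{xx}|\,\le\,C\|z(t_0)\|_{L^\infty}\qquad\text{for } t\ge t_0+1\,.
\end{equation}
If $f''\ge k>0$ on the range of $u$, we also have Oleinik's inequality $u_x\le1/(kt)$, see \cite[Section~A.1]{GSc}.

The functions $u(t,x+ct)$, $u(t,-x)$, and $-u(t,x)$ solve \eqref{SCL} with the fluxes $f(u)-cu$, $-f(u)$, and $-f(-u)$, respectively. We can also add a constant to $u$ or to $f$.

\paragraph{Potentials.}
The total flux $w=f(u)-u_x$ satisfies $u_t+w_x=0$. Any primitive of $u_0$ therefore extends to a {\em potential} $U$, with $U_x=u$ and $U_t=-w$, which solves
\begin{equation}\label{HJ}
  U_t+f(U_x)\,=\,U_{xx}\,.
\end{equation}
The difference $D$ of two potentials grows at most linearly and solves $D_t+bD_x=D_{xx}$ with $|b(t,x)|\le L$. The comparison principle thus holds for \eqref{HJ}, and it gives
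\begin{align}
  |D(0,x)|\le Ae^{\lambda x}\text{ on }\R \quad&\Longrightarrow\quad |D(t,x)|\le Ae^{\lambda x+(\lambda^2+L|\lambda|)t}\,,\label{loc1}\\
  D(0,x)=0\text{ on }[-P,P]\quad&\Longrightarrow\quad |D(t,x)|\le2|K|\,e^{(1+L)t-P}\cosh x\,.\label{loc2}
\end{align}

\paragraph{The flux curve.}
Let $\gamma=(u,w)$. Since $w_t=f'(u)u_t-u_{tx}$ and $u_t=-w_x$, we have $\cL\gamma=0$. For a shock, $\gamma$ parametrizes a chord of the graph of $f$. We need a quantitative converse, in which $\wedge$ denotes the determinant of two vectors of $\R^2$.

\begin{lem}\label{l:detect}
For each $\epsilon>0$ there exist $R\ge1$ and $\delta\in(0,1)$ such that the following holds for all solutions with values in $K$, all $t\ge1$, and all $y\in\R$.
\begin{enumerate}
\item If $\dist(u(t,y+\cdot),\Sigma)\ge\epsilon$, then $|\gamma_x\wedge\gamma_{xx}|\ge\delta$ on a subinterval of $[y-R,y+R]$ of length $\delta$.
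\item If $\dist(u(t),\Sigma_0)\ge\epsilon$, then $\min(|u_x|,|u_t|)\ge\delta$ on a subinterval of $[-R,R]$ of length $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
In view of the derivative bounds, it suffices to find one point where the inequality holds. If a) fails, compactness yields a smooth $v:\R\to K$ such that $\dist(v,\Sigma)\ge\epsilon$ and $v'w''=w'v''$ on $\R$, where $w=f(v)-v'$. Let $I$ be a component of the nonempty set $\{v'\ne0\}$. On $I$ the ratio $w'/v'$ is a constant $\sigma$, so $v'=f(v)-\sigma v-q$ for some $q\in\R$. A nonconstant solution of this ODE cannot reach an equilibrium at a finite point. Hence $I=\R$ and $v\in\Sigma_\sigma$, a contradiction. If b) fails we obtain $v'w'\equiv0$, and the same argument applies with $\sigma=0$.
\end{proof}

\paragraph{Reduction to periodic solutions.}
Given $T\ge4$, we set
\begin{equation}\label{Pdef}
  P\,=\,(2V+2L+4)\,T\,,\qquad \T\,=\,\R/2P\Z\,.
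\end{equation}
Let $\tilde u$ be the $2P$-periodic solution whose initial data agree with $u_0$ on $[-P,P)$. By \eqref{loc2}, suitable potentials of $u$ and $\tilde u$ differ by at most $Ce^{-T}$ when $t\le2T$ and $|x|\le(2V+1)T$. Interpolating with the derivative bounds, we find for $t\in[T,2T]$
\begin{equation}\label{periodize}
  \sup_{|y|\le2VT}d\bigl(u(t,y+\cdot),\tilde u(t,y+\cdot)\bigr)+\sup_{|x|\le1}|u_t-\tilde u_t|\,\le\,Ce^{-T/2}\,.
\end{equation}

\section{Length of the flux curve}\label{s:3}

In this section $T\ge4$, and $u$ is a solution on the circle $\T$ defined in \eqref{Pdef}. We first record the periodic versions of the length and area estimates of \cite{BB1,BB2}. A proof is given in Section~\ref{s:A1}.

\begin{lem}\label{l:BB}
Let $\Gamma:[t_0,\infty)\times\T\to\R^2$ be a smooth solution of $\cL\Gamma=0$, where $t_0\ge1$. Set $\xi=\Gamma_x$, $J=\xi\wedge\xi_x$, and $\Lambda_\Gamma(t)=\int_\T|\xi(t,x)|\dd x$. Then $\Lambda_\Gamma$ is nonincreasing, and
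\begin{equation}\label{BB}
  \int_{t_0}^\infty\!\!\int_{\{\xi\ne0\}}\frac{J^2}{|\xi|^3}\dd x\dd t\,\le\,\Lambda_\Gamma(t_0)\,,\qquad
  \int_{t_0}^\infty\!\!\int_\T|J|\dd x\dd t\,\le\,\Lambda_\Gamma(t_0)^2\,.
\end{equation}
\end{lem}

The two rates in \eqref{upper} originate in the next statement.

\begin{prop}\label{p:length}
\begin{enumerate}
\item For any $f$, we have $\Lambda_\gamma(T)\le C\sqrt T$.
\item If $f''$ does not vanish on $K$, then $\Lambda_\gamma(T)\le C$.
\item If $f$ is nowhere affine and $\eta\in(0,1)$, there is a smooth solution $\Gamma:[T,\infty)\times\T\to\R^2$ of $\cL\Gamma=0$ such that $\Lambda_\Gamma(T)\le C_\eta$, and such that $z=\Gamma-\gamma$ satisfies $|z|+|z_t|+|z_x|+|z_{xx}|\le\eta$.
\end{enumerate}
\end{prop}

For part c) we must bound the number of large oscillations of $u$. The following lemma is a viscous version of Marconi's length estimate for entropy solutions \cite{Ma}.

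\begin{lem}\label{l:osc}
Let $p_1<p_2<p_3$ in $K$ be regular values of $u$ on $(0,\infty)\times\T$. Write $p_2=\theta p_1+(1-\theta)p_3$ and $\Delta=f(p_2)-\theta f(p_1)-(1-\theta)f(p_3)$. If $t>1$ and $u(t)$ takes both values $p_1,p_3$ on each of $N$ disjoint closed arcs, then
\[
  N\,|\Delta|\,(t-1)\,\le\,10\,|K|\,P\,.
\]
\end{lem}

\begin{proof}
Each set $\{u=p_j\}$ is a smooth curve in space-time. At a point of that curve where $u_x=0$ we have $u_t=u_{xx}\ne0$. The curve is then locally a graph $t=\tau(x)$, with $\tau'=0$ and $\tau''=-1$ at that point. Such points are isolated strict local maxima of time, so they are never met when the curve is followed backward in time. By compactness and the implicit function theorem, each point where $u(t,\cdot)=p_j$ is therefore the endpoint of a continuous level curve $X:[1,t]\to\T$ which is smooth, with $u_x\ne0$, on $[1,t)$. By local uniqueness, curves with different endpoints never meet.

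In each arc we choose three points where $u(t)$ equals $p_1,p_2,p_3$, the second lying between the others. Let $X_1,X_2,X_3$ be the corresponding curves, lifted to $\R$. At each time $s\in[1,t]$, the $N$ arcs bounded by $X_1(s)$ and $X_3(s)$ are disjoint. Define
\[
  D(s)\,=\,\theta\int_{X_1(s)}^{X_2(s)}(u-p_1)\dd x+(1-\theta)\int_{X_3(s)}^{X_2(s)}(u-p_3)\dd x\,,
\]
so that $|D|\le|K|\,|X_3-X_1|$. When we differentiate $D$, the terms containing $X_2'$ cancel by the choice of $\theta$. Since $u_t=-w_x$, we get
\[
  D'\,=\,\theta w(s,X_1)+(1-\theta)w(s,X_3)-w(s,X_2)\,,\qquad\text{hence}\quad |D'+\Delta|\,\le\,\sum_{j=1}^3|u_x(s,X_j)|\,.
\]
We integrate over $[1,t]$ and sum over the arcs:
\[
  N|\Delta|(t-1)\,\le\,4|K|P+\sum_{j=1}^3\int_1^t\sum_{u(s,x)=p_j}|u_x(s,x)|\dd s\,.
\]
For all but finitely many $s$, the inner sum equals $-\frac{\rm d}{{\rm d}s}\int_\T(u-p_j)_+\dd x$. Each of the three integrals is thus at most $2|K|P$.
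\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:length}]
Integration by parts gives
\[
  \frac{\rm d}{{\rm d}t}\int_\T u^2\,=\,-2\int_\T u_x^2\,,\qquad
  \frac{\rm d}{{\rm d}t}\int_\T u_x^2\,\le\,-\int_\T u_{xx}^2+L^2\int_\T u_x^2\,.
\]
Hence $\int_1^\infty\!\int_\T(u_x^2+u_{xx}^2)\le CP$, and there is a time $t_0\in[T/2,T-1]$ at which
\begin{equation}\label{goodtime}
  \int_\T\bigl(u_x^2+u_{xx}^2\bigr)(t_0,x)\dd x\,\le\,C\,.
\end{equation}
As $|\gamma_x|\le(1+L)|u_x|+|u_{xx}|$, we deduce that $\Lambda_\gamma(T)\le\Lambda_\gamma(t_0)\le C\sqrt P$. This is a).

For b) we may assume that $f''>0$ on $K$. Oleinik's inequality gives $\int_\T|u_x|=2\int_\T(u_x)_+\le C$ for $t\in[T-1,T]$. We apply Duhamel's formula on that interval to the equation $(\partial_t-\partial_x^2)u_x=-f'(u)u_{xx}-f''(u)u_x^2$. Since $u_x$ is bounded, the function $n(s)=\|u_{xx}(T-1+s)\|_{L^1(\T)}$ satisfies
\[
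  n(s)\,\le\,Cs^{-1/2}+C\int_0^s(s-r)^{-1/2}\bigl(1+n(r)\bigr)\dd r\,,\qquad 0<s\le1\,.
\]
The singular Gr\"onwall lemma yields $n(1)\le C$, which proves b).

For c), divide $K$ into finitely many intervals of length at most $\eta/2$. The interior of each of them contains a triple $p_1<p_2<p_3$ with $\Delta\ne0$. By Sard's theorem we can perturb that triple into regular values of $u$, losing at most half of $|\Delta|$. If the oscillation of $u(t_0)$ on an arc is at least $\eta$, its range there contains one of our intervals. By Lemma~\ref{l:osc}, at most $C_\eta$ such arcs can be pairwise disjoint. The same is true for $u_x(t_0)$. Indeed, on each such arc the variation of $u_x|u_x|$ is at least $\eta^2/2$, whereas its total variation is bounded by \eqref{goodtime}. Since $\eta$ is arbitrary, there are also at most $C_\eta$ disjoint arcs whose images under $\gamma(t_0)$ have diameter at least $\eta$.

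We now cut $\T$ into consecutive arcs whose images have diameter exactly $\eta$, except that the last one may be smaller. Considering every second arc, we see that their number is at most $C_\eta$. We interpolate $\gamma(t_0)$ linearly between the endpoints and mollify. This gives a smooth closed curve $\Gamma(t_0)$ of length at most $C_\eta$, with $|\Gamma(t_0)-\gamma(t_0)|\le2\eta$. We extend it to $t\ge t_0$ by solving $\cL\Gamma=0$; a similar splitting is used for monotone solutions in \cite[Lemma~4.4]{GSc}. Assertion c) follows from Lemma~\ref{l:BB} and \eqref{linreg}, after renaming $\eta$.
\end{proof}

\section{Convergence to shocks for almost all times}\label{s:4}

All our upper bounds follow from estimates on dyadic intervals. For $T\ge1$, let
\begin{align*}
  M'(T)\,&=\,\meas\bigl\{t\in[T,2T]\,;\,\dist(u(t,y+\cdot),\Sigma)>\epsilon\text{ for some }|y|\le2VT\bigr\}\,,\\
  E'(T)\,&=\,\meas\bigl\{t\in[T,2T]\,;\,\dist(u(t),\Sigma_0)>\epsilon\bigr\}\,,\qquad
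  I(T)\,=\,\int_T^{2T}\!\!\int_{-1}^1u_t^2\dd x\dd t\,.
\end{align*}

\begin{prop}\label{p:dyadic}
For any $u_0:\R\to K$, the quantities $M'(T)$, $E'(T)$, $I(T)$ are at most $C\sqrt T$. If $f$ is nowhere affine, then $M'(T)+E'(T)\le C$. If $f''$ does not vanish on $K$, then $I(T)\le C$.
\end{prop}

The statement is trivial for bounded $T$. For large $T$, estimate \eqref{periodize} allows us to assume that $u$ is $2P$-periodic, at the cost of halving $\epsilon$. We do so in Sections~\ref{s:41}--\ref{s:43}, and we take $R,\delta$ from Lemma~\ref{l:detect}.

\subsection{Shock mergers}\label{s:41}

At each time counted in $M'(T)$ we have $\int_\T(\gamma_x\wedge\gamma_{xx})^2\dd x\ge\delta^3$. Since $\gamma_x$ is bounded, the first inequality in \eqref{BB} gives $M'(T)\le C\Lambda_\gamma(T)\le C\sqrt T$.

If $f$ is nowhere affine, we take $\Gamma$ from Proposition~\ref{p:length}c), with $\eta$ so small that $\Gamma_x\wedge\Gamma_{xx}$ and $\gamma_x\wedge\gamma_{xx}$ differ by at most $\delta/2$. The same argument gives $M'(T)\le C\Lambda_\Gamma(T)\le C$.

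\subsection{An energy adapted to the frame}\label{s:42}

To bound $I(T)$ we construct an energy from the stationary solutions, by the method of Zelenyak and Matano \cite{Ze,FGR}. The point is to control that energy uniformly on the line.

We modify $f$ outside $K$ so that $|f'|\le L+1$ on $\R$. Let $\phi(x;p,q)$ be the solution of $\phi'=f(\phi)-q$ with $\phi(0)=p$. For fixed $x,q$, the map $p\mapsto\phi$ is an increasing diffeomorphism of $\R$. Given a smooth, compactly supported function $\rho_0:\R^2\to[0,1]$, we define $\rho\ge0$ by
\[
  \rho\bigl(x,\phi(x;p,q),q\bigr)\,\phi_p(x;p,q)\,=\,\rho_0(p,q)\,.
\]
Then $\rho(x,u,q)$ is smooth and solves the continuity equation
\begin{equation}\label{liouville}
  \rho_x+\bigl((f(u)-q)\rho\bigr)_u\,=\,0\,.
\end{equation}
We choose $\rho_0=1$ on a square so large that $\rho(x,u(t,x),w(t,x))\ge e^{-L-1}$ for $|x|\le1$ and $t\ge1$. This choice depends only on $f$ and $K$. The following bounds are proved in Section~\ref{s:A2}.

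\begin{lem}\label{l:rho}
For all $x\in\R$ and $u\in K$,
\[
  \int_\R\rho(x,u,q)\dd q\,\le\,C\,,\qquad\int_\R|f(u)-q|\,\rho(x,u,q)\dd q\,\le\,\frac{C}{1+x^2}\,.
\]
\end{lem}

Let $\Phi(x,u,w)=\int_\R|w-q|\,\rho(x,u,q)\dd q$. Then $\Phi_{ww}=2\rho(x,u,w)$, and by \eqref{liouville}
\[
  \Phi_u+f'(u)\Phi_w+\Phi_{wx}+(f(u)-w)\Phi_{wu}\,=\,\int_\R\sgn(w-q)\Bigl(\rho_x+\bigl((f(u)-q)\rho\bigr)_u\Bigr)\dd q\,=\,0\,.
\]
Using the relations $u_x=f(u)-w$, $w_x=-u_t$, and $w_t=f'(u)u_t-u_{tx}$, we deduce that the energy density $e(t,x)=\Phi(x,u(t,x),w(t,x))$ satisfies
\begin{equation}\label{energy}
  e_t+(\Phi_w\,u_t)_x\,=\,-2\rho(x,u,w)\,u_t^2\,.
\end{equation}
Moreover $0\le e\le C|u_x|+C(1+x^2)^{-1}$ and $|\Phi_w|\le C$, by Lemma~\ref{l:rho}. We multiply \eqref{energy} by $(1-|x|/P)_+$ and integrate over $[T,2T]\times\R$. As $|u_x|$ and $|u_t|$ are bounded by $|\gamma_x|$, we obtain
\[
  I(T)\,\le\,C\int_{-P}^Pe(T,x)\dd x+\frac CP\int_T^{2T}\!\!\int_{-P}^P|u_t|\dd x\dd t\,\le\,C\bigl(1+\Lambda_\gamma(T)\bigr)\,.
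\]
Proposition~\ref{p:length} now gives both bounds on $I(T)$. They also hold for all spatial translates of $u$. Since $\int_{-R}^Ru_t^2\dd x\ge\delta^3$ at each time counted in $E'(T)$, we conclude that $E'(T)\le C\sqrt T$.

\subsection{A virial estimate for nowhere affine fluxes}\label{s:43}

It remains to show that $E'(T)\le C$ when $f$ is nowhere affine. Here only $\Lambda_\Gamma$ is known to be bounded, so we build from $\Gamma$ an almost conserved density whose flux is positive on moving shocks.

Let $\Gamma=(\Gamma_1,\Gamma_2)$ be given by Proposition~\ref{p:length}c), where $\eta$ is small depending only on $f,K,\epsilon$. We write $\xi=\Gamma_x$, $J=\xi\wedge\xi_x$, and $\Lambda=\Lambda_\Gamma(T)\le C$. Let $C_0$ be a bound on $|\xi|$ that is independent of $\eta$, and set $\sigma_0=\delta/(2C_0)$. We choose smooth, odd, nondecreasing functions $\chi_0$ and $h$ such that
\[
  \chi_0=0\text{ on }[0,\tfrac\delta4]\,,\quad\chi_0=1\text{ on }[\tfrac\delta2,\infty)\,,\qquad
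  h=0\text{ on }[0,\tfrac{\sigma_0}2]\,,\quad h=1\text{ on }[\sigma_0,\infty)\,.
\]
Let $\chi(\Gamma)=\chi_0(f(\Gamma_1)-\Gamma_2)$. Both $f(\Gamma_1)-\Gamma_2$ and $\xi_1$ are equal to $u_x+\cO(\eta)$. For small $\eta$ we thus have $|\xi_1|\ge\delta/8$ and $\chi\xi_1\ge0$ on the support of $\chi(\Gamma)$. On that support we define
\[
  \sigma=\xi_2/\xi_1\,,\qquad A(\xi)=\xi_1h(\sigma)\,,\qquad F=\chi(\Gamma)A(\xi)\,,\qquad Q=-\chi(\Gamma)\,\nabla A(\xi)\cdot\Gamma_t\,,
\]
and we set $F=Q=0$ elsewhere. We have $\nabla A=(h-\sigma h',h')$, $\nabla A\cdot\xi=A$, and $\sigma_x=J/\xi_1^2$. Also $\xi\wedge\Gamma_t=J$, because $\Gamma_t=\xi_x-f'(u)\xi$. Therefore
\begin{align*}
  F_t+Q_x\,&=\,-\chi\,(\nabla A)_x\cdot\Gamma_t+(\nabla\chi\cdot\Gamma_t)(\nabla A\cdot\xi)-(\nabla\chi\cdot\xi)(\nabla A\cdot\Gamma_t)\\
  &=\,-\chi\,h''(\sigma)J^2/\xi_1^3-(\nabla\chi\wedge\nabla A)\,J\,,
\end{align*}
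and $Q=Q_0-\chi h'(\sigma)J/\xi_1$, where $Q_0=-\chi h(\sigma)\,\partial_t\Gamma_1$. Since $J$ and $\Gamma_t$ are bounded and $|\xi_1|\ge\delta/8$, it follows that
\begin{equation}\label{virial}
  |F_t+Q_x|+|Q-Q_0|\,\le\,C|J|\,,\qquad|F|+|Q_0|\,\le\,C|\xi|\,.
\end{equation}

The relation $u_t+w_x=0$ implies $|\partial_t\Gamma_1+\xi_2|\le\eta$. Hence $Q_0=\chi\xi_1(\sigma+r)h(\sigma)$, where $|r|\le8\eta/\delta\le\sigma_0/2$ for small $\eta$. Thus $Q_0\ge0$ everywhere. At a time counted in $E'(T)$, we have $|\chi|=1$ and $|\sigma|\ge\sigma_0$ on the interval given by Lemma~\ref{l:detect}b), so that $Q_0\ge\delta\sigma_0/16$ there.

We may assume that $P\ge2R$. Let $\psi:\T\to[-R,R]$ be the Lipschitz function with $\psi(x)=x$ on $[-R,R]$ and $\psi'=-R/(P-R)$ elsewhere. Integrating over $[T,2T]\times\T$, we find
\[
  \iint\psi'Q\dd x\dd t\,=\,\Bigl[\int_\T\psi F\dd x\Bigr]_T^{2T}-\iint\psi\,(F_t+Q_x)\dd x\dd t\,.
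\]
Using \eqref{virial} and Lemma~\ref{l:BB}, we conclude that
\[
  \frac{\delta^2\sigma_0}{16}\,E'(T)\,\le\,\int_T^{2T}\!\!\int_{-R}^RQ_0\dd x\dd t\,\le\,C\Bigl(\Lambda+\Lambda^2+\frac{T\Lambda}P\Bigr)\,\le\,C\,.
\]
This completes the proof of Proposition~\ref{p:dyadic}. \qed

\subsection{Proof of the upper bounds and their consequences}

If $f$ is affine on $K$, then \eqref{SCL} is the heat equation in a moving frame. In that case $|u_x|\le Ct^{-1/2}$, which gives the first line of \eqref{upper}. The other two lines follow by summing Proposition~\ref{p:dyadic} over dyadic intervals, after a Galilean transformation in the case of $E_\epsilon$. Proposition~\ref{p:diss} follows in the same way from the bounds on $I(T)$, applied to all integer translates of $u$.

\begin{proof}[Proof of Corollary~\ref{c:omega}]
Take $c=0$. Since $E_\epsilon(T)=o(T)$ for all $\epsilon>0$, the set $\omega_0(u_0)$ meets $\Sigma_0$. If $\nu$ is an invariant probability measure, we integrate the bound on $E_\epsilon(T)$ with respect to the initial data and get
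\[
  (T-1)\,\nu\bigl(\{v\,;\,\dist(v,\Sigma_0)>\epsilon\}\bigr)\,\le\,C\sqrt T\,.
\]
Letting $T\to\infty$ proves a). For b), we apply Proposition~\ref{p:dyadic} to $u(t)=v(t-3T/2)$ and let $T\to\infty$. For each $\epsilon>0$, the set of $t\in\R$ where one of the two distances exceeds $\epsilon$ then has finite measure. Both distances are Lipschitz in $t$, so they tend to zero. Finally, by compactness, each $v_0\in\omega(u_0)$ is the value at $t=0$ of an entire solution.
\end{proof}

\section{Solutions that attain the bounds}\label{s:5}

We now prove Proposition~\ref{p:lower}. For general fluxes, the superposition principle provided by the Cole--Hopf transformation is replaced by the following lemma.

\begin{lem}\label{l:min}
Let $U_1,U_2$ be potentials of solutions $u_1,u_2$. Assume that, for some $\lambda>0$,
\begin{equation}\label{gap}
  \theta f(p_1)+(1-\theta)f(p_2)-f\bigl(\theta p_1+(1-\theta)p_2\bigr)\,\ge\,\lambda\,\theta(1-\theta)(p_1-p_2)^2
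\end{equation}
whenever $\theta\in[0,1]$ and $p_i$ lies in the range of $u_i$. Then the potential $U$ with initial data $\min(U_1,U_2)(0,\cdot)$ satisfies $0\le\min(U_1,U_2)-U\le\lambda^{-1}\log2$.
\end{lem}

\begin{proof}
By comparison, $U\le\min(U_1,U_2)$. Let $W=-\lambda^{-1}\log(e^{-\lambda U_1}+e^{-\lambda U_2})$ and $\theta=e^{\lambda(W-U_1)}$. Then $W_x=\theta u_1+(1-\theta)u_2$, and
\[
  W_t+f(W_x)-W_{xx}\,=\,f(W_x)-\theta f(u_1)-(1-\theta)f(u_2)+\lambda\theta(1-\theta)(u_1-u_2)^2\,\le\,0\,.
\]
As $W\le U$ initially, we have $U\ge W\ge\min(U_1,U_2)-\lambda^{-1}\log2$.
\end{proof}

Knowing the potential up to a bounded error is enough for our purposes.

\begin{lem}\label{l:events}
Assume that $t_{n+1}-t_n\to\infty$, and consider all locally uniform limits $\cU:\R^2\to\R$ of subsequences of $U(t_n+t,x)-U(t_n,0)$. If $t\mapsto\cU(t,\sigma t)$ is never affine for $|\sigma|\le L$, there is $\epsilon>0$ such that
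\[
  \meas\bigl\{t\in[1,t_n]\,;\,\dist(u(t),\Sigma)>\epsilon\bigr\}\,\ge\,\epsilon n\qquad\text{for all large }n\,.
\]
If $t\mapsto\cU(t,0)$ is never affine, the same holds with $\Sigma_0$ in place of $\Sigma$.
\end{lem}

\begin{proof}
Since $u$ is Lipschitz in time, it suffices to find $\epsilon,S>0$ such that, for each large $n$, the distance exceeds $2\epsilon$ at some time in $[t_n-S,t_n+S]$. If this is impossible, some limit satisfies $\cU_x(t,\cdot)\in\Sigma$ for all $t$. By uniqueness for \eqref{SCL}, we then have $\cU_x=\phi(x-\sigma t)$ with $|\sigma|\le L$. Thus $\cU_t+\sigma\cU_x=\phi'-f(\phi)+\sigma\phi$ is constant, a contradiction. For $\Sigma_0$ we can take $\sigma=0$.
\end{proof}

\subsection{Mergers along a geometric sequence of times}

We prove Proposition~\ref{p:lower}a), using truncated tents as in \cite[Section~6.1]{GSc}. By symmetry we can assume that $u_*=c=f(0)=0$ and $f''(0)>0$. Choose $\alpha<0<\beta$ in $K$ such that $f''>0$ on $[\alpha,\beta]$ and $f(\alpha)=f(\beta)=:q>0$. All solutions below take values in $[\alpha,\beta]$, where \eqref{gap} holds with a fixed $\lambda$.

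Let $g(x)=\min(\alpha x,\beta x)$, $A=(2L+4)|K|$, and $T_k=N^k$, where $N\ge2A/q$ is large. We define potentials $Z_k$, $W_k$, $U$ by their initial data:
\[
  Z_k=\max(qT_k+g,\,-AT_k)\,,\qquad W_k=\min(0,Z_1,\dots,Z_k)\,,\qquad U=\inf_kW_k\qquad\text{at }t=0\,.
\]
These data are bounded below by $g$ and have slopes in $[\alpha,\beta]$. For $t=0$ and $|x|\le(2L+4)T_k$, we have $U=W_k$ and $Z_k=qT_k+g$. We use \eqref{loc2}, and apply Lemma~\ref{l:min} to the pair $W_{k-1},Z_k$ and to the constant states $\alpha,\beta$. This gives, uniformly in $k$,
\begin{equation}\label{Umin}
  U(t,x)\,=\,\min\bigl(W_{k-1}(t,x),\,q(T_k-t)+g(x)\bigr)+\cO(1)\,,\qquad t\le2T_k\,,\quad|x|\le T_k\,.
\end{equation}

By comparison, $-AT_k/N\le W_{k-1}\le0$. For $t\ge T_k/2$, Oleinik's inequality gives $\partial_x^2W_{k-1}\le C/T_k$, and Taylor's formula then yields $|\partial_xW_{k-1}|^2\le C/N$. By interpolation and \eqref{HJ}, the functions $\partial_x^2W_{k-1}$ and $\partial_tW_{k-1}$ are $\cO(N^{-1/4})$. We fix $N$ so large that both first derivatives of $W_{k-1}$ are bounded by $\eta:=q/(2+2L)$ for $t\ge T_k/2$.

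By the intermediate value theorem, there is $t_k\in[T_k,3T_k/2]$ such that $q(T_k-t_k)=W_{k-1}(t_k,0)$. In view of \eqref{Umin}, any limit $\cU$ along the sequence $t_k$ satisfies
\[
  \cU(t,x)\,\le\,\min\bigl(\eta|t|+\eta|x|,\,-qt\bigr)+C\,.
\]
For $|\sigma|\le L$ and $t>0$ we deduce that $\cU(t,\sigma t)+\cU(-t,-\sigma t)\le-qt/2+2C$. So $\cU(t,\sigma t)$ is not affine, and Lemma~\ref{l:events} gives the result. \qed

\subsection{A shock that oscillates around the origin}\label{s:52}

We turn to Proposition~\ref{p:lower}b). We first reduce to the case where $K$ contains an interior point $\alpha$ and a point $\beta>\alpha$ such that, for some $s>0$,
\begin{equation}\label{normal}
  f(u)=-s(u-\alpha)\text{ near }\alpha\,,\qquad f<0\text{ on }(\alpha,\beta)\,,\qquad f(\beta)=0<f'(\beta)\,.
\end{equation}
By the symmetries, we may assume that $f$ vanishes near an interior point $\alpha$, and that $f(\beta_0)>0$ for some $\beta_0>\alpha$ in $K$. Let $s\in(0,f(\beta_0)/(\beta_0-\alpha))$ be a regular value of $f(u)/(u-\alpha)$, and let $\beta$ be the first point to the right of $\alpha$ where it is attained. Subtracting $s(u-\alpha)$ from $f$ gives \eqref{normal}. We take $c=0$ in this frame.

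Next we construct an oscillating state near $\alpha$. Let $\kappa,\mu>0$ be small and $\nu\in\{0,\frac12\}$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta(x)=0$ for $x\le1$ and $\zeta(x)=1$ for $x\ge2$. We define $G_0$, up to a constant, by
\[
  G_0'(x)\,=\,-\kappa+\kappa\,\zeta(x)\Bigl(1-\nu+\cos(\mu\sqrt x)+\frac{\sin(\mu\sqrt x)}{\mu\sqrt x}\Bigr)\,.
\]
From now on, $C$ and the constants in $\cO(\kappa)$, $\cO(\mu)$ do not depend on $\kappa,\mu$, whereas $C_*$ and the meaning of ``large $t$'' may do so. We have $\|G_0'\|_{C^2}\le C\kappa$, and $|G_0''(x)|\le C\kappa\mu/\sqrt x$ for $x\ge2$. Set
\[
  G(t,x)=\bigl(e^{t\partial_x^2}G_0\bigr)(x+st)\,,\qquad H=\alpha x+G\,,\qquad h=H_x\,.
\]
For small $\kappa$, the function $h$ stays in the affine range of $f$, so it solves \eqref{SCL} with potential $H$. The second derivatives of $G$ tend to zero uniformly as $t\to\infty$. The heat kernel averages over distances of order $\sqrt t$, with Gaussian tails. If $z:=x+st\ge st/2$ and $t$ is large, the bounds on $G_0'$ and $G_0''$ therefore give
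\begin{equation}\label{Gasym}
  \Bigl|G(t,x)-\frac{2\kappa}\mu\sqrt z\,\sin(\mu\sqrt z)+\kappa\nu z\Bigr|\le C\kappa\sqrt z\,,\qquad
  \bigl|G_x(t,x)-\kappa\cos(\mu\sqrt z)+\kappa\nu\bigr|\le C\kappa\mu\,.
\end{equation}

Take $\nu=0$ and $U(0,x)=\min(\beta x,H(0,x))$. By \eqref{normal}, the second divided difference of $f$ at the points $\alpha,v,\beta$ is positive for all $v\in[\alpha,\beta]$, endpoints included. By continuity, \eqref{gap} holds for $p_1=\beta$ and $p_2$ near $\alpha$. Hence $U-\min(\beta x,H)$ is bounded if $\kappa$ is small.

For small $\mu$ and all large $n$, estimates \eqref{Gasym} provide a time $t_n$ such that
\[
  |\mu\sqrt{st_n}-2\pi n|\le\pi/4\,,\qquad G(t_n,0)=0\,,\qquad G_x(t_n,0)\ge\kappa/2\,.
\]
Any limit of $G(t_n+t,x)$ is of the form $b(x+st)$ with $b\ge\kappa/2$. Thus any limit $\cU$ satisfies $\cU(t,0)=\min(0,bst)+\cO(1)$, which is not affine. As $t_n\le C_*n^2$, Lemma~\ref{l:events} gives the result. \qed

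\subsection{Repeated splitting and merging}

Finally we prove Proposition~\ref{p:lower}c). Now \eqref{normal} holds, except that $f$ has a double zero at $m$. The chord joining the states $\beta$ and $h$ passes above the graph of $f$ at $m$ if $h<\alpha$, and below it if $h>\alpha$. In the second case the shock has to split. We take $G,H,h$ as in Section~\ref{s:52} with $\nu=\frac12$, a bias which forces the pieces to merge again.

\medskip\noindent{\bf Step 1:} {\em The solution.}
Fix $p\in(\alpha,m)$ such that $f$ is affine on $[\alpha,p]$, and fix $\tilde p\in(m,\beta)$. Let $\phi$ be the shock from $\beta$ to $\alpha-\kappa$ with $\phi(0)=p$. It solves $\phi'=f(\phi)-\ell_\kappa(\phi)$, where $\ell_\kappa(u)=s\kappa(\beta-u)/(\beta-\alpha+\kappa)$. We set $u_0=\phi+\kappa+G_0'$, so that $u_0=\phi$ for $x\le1$. For small $\kappa$ and $x>0$ we have $u_0<p$ and $0<u_0-h(0,x)\le|K|e^{-sx/2}$. Moreover
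\[
  w(0,\cdot)\,=\,\ell_\kappa(\phi)-s(\kappa+G_0')-G_0''\,.
\]
The bounds
\begin{equation}\label{wedge}
  |w|\,\le\,C\kappa\,(\beta-u)\,,\qquad|w_x|\,\le\,C\kappa
\end{equation}
thus hold at $t=0$. The first persists by the maximum principle for $\cL$. The second then follows for all $t$ from the gradient estimate for $\cL w=0$.

By \eqref{wedge}, we have $u_x=f(u)-w\le-1/C$ wherever $u\in\{p,\tilde p\}$. These levels are therefore attained along unique smooth curves $X(t)>\tilde X(t)$, with speeds $w_x/u_x=\cO(\kappa)$. The maximum principle for $u_x$ gives $u_x<0$ for $x\le X(t)$. So the level $m$ is attained along a unique smooth curve $Y(t)\in(\tilde X(t),X(t))$. For small $\kappa$ and large $t$ we have $|Y(t)|\le Vt$.

For $x>X(t)$, the difference $u-h$ solves $z_t-sz_x=z_{xx}$. Since $|X'|\le s/2$, the function $e^{-s(x-X(t))/2}$ is a supersolution, and
\begin{equation}\label{tail}
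  |u-h|\,\le\,|K|\,e^{-s(x-X(t))/2}\qquad\text{for }x\ge X(t)\,.
\end{equation}
For $x\le\tilde X(t)$, estimate \eqref{wedge} and the assumption $f'(\beta)>0$ give $\beta-u\le-Cu_x$.

We choose the additive constants in $U$ and $G_0$ so that, at $t=0$,
\[
  \beta x-U\,=\,\int_{-\infty}^x(\beta-u)\dd x'\,\ge\,0\,,\qquad H-U\,=\,\int_x^\infty(u-h)\dd x'\,\ge\,0\,.
\]
These relations persist for $t>0$, by \eqref{loc1} and comparison. In particular,
\begin{equation}\label{match}
  0\le\beta x-U\le C\quad\text{at }x=\tilde X(t)\,,\qquad 0\le H-U\le C\quad\text{at }x=X(t)\,.
\end{equation}

\medskip\noindent{\bf Step 2:} {\em A measure of the splitting.}
Let $y(t)$ be the unique solution of $H(t,y)=\beta y$. Then $y'=G_t/(\beta-h)=\cO(\kappa)$. As $h<m<\beta$, the function $\min(\beta x,H)-mx$ is maximal at $x=y$. Hence
\[
  D(t)\,:=\,(\beta-m)\,y(t)-U(t,Y(t))+mY(t)\,\ge\,0\,.
\]
Differentiating, we find $D'=j-r$, where
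\[
  j\,=\,w(t,Y)\,=\,-u_x(t,Y)\,\in\,(0,C\kappa]\,,\qquad
  r\,=\,-(\beta-m)y'\,=\,(\beta-m)\,\frac{f(h)-h_x}{\beta-h}\Big|_{x=y}\,.
\]
Set $\theta(t)=\mu\sqrt{y(t)+st}$, $\kappa_1=s\kappa(\beta-m)/(\beta-\alpha)$, and $\delta=\kappa_1/50$. If $\kappa$ and $\mu$ are small, \eqref{Gasym} shows that, for large $t$,
\begin{equation}\label{rasym}
  \bigl|r-\kappa_1(\tfrac12-\cos\theta)\bigr|\,\le\,\delta\,.
\end{equation}
We call a time $t$ {\em good} if $\dist(u(t,Y(t)+\cdot),\Sigma)\le\epsilon$.

\begin{lem}\label{l:merged}
If $\kappa$ is small, there exist $\epsilon>0$ and $D_*>0$ such that, at any large good time with $j\ge\delta$, we have $|j-r|\le\delta$ and $D\le D_*$.
\end{lem}

\begin{proof}
Let $t_n\to\infty$, with $j(t_n)\ge\delta$ and $u(t_n,Y(t_n)+\cdot)\to\psi\in\Sigma$. By compactness, it suffices to show that $D(t_n)$ is bounded and $j(t_n)-r(t_n)\to0$.

The limit $\psi$ is a decreasing shock, with end states $\psi_->m>\psi_+$. We have $f(\psi)-\psi'=\ell(\psi)$, where $\ell$ is the affine function that agrees with $f$ at $\psi_\pm$. Moreover $\ell(m)=\lim j(t_n)\ge\delta$, and $|\ell(u)|\le C\kappa(\beta-u)$ on $[\psi_+,\psi_-]$ by \eqref{wedge}. Since $\ell(\psi_-)=f(\psi_-)\le0$, the function $\ell$ is decreasing. Hence $f(\psi_+)>0$, which forces $\psi_+<\alpha$. Comparing $\ell(\alpha)$ with $\ell(m)$, we get $|\ell'|\le C\kappa$.

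Suppose that $\psi_-<\beta$. As $|f(u)|\ge(u-m)^2(\beta-u)/C$ on $[m,\beta]$, we then have $(\psi_--m)^2\le C\kappa$. Thus $\ell(\psi_-)\ge\delta-C\kappa^{3/2}>0$ for small $\kappa$, a contradiction. So $\psi_-=\beta$.

It follows that $\psi$ crosses both levels $p$ and $\tilde p$, so $X(t_n)-\tilde X(t_n)$ is bounded. By \eqref{match}, both $\beta x-U$ and $H-U$ are bounded at $(t_n,Y(t_n))$. Therefore $Y(t_n)-y(t_n)$ and $D(t_n)$ are bounded. Finally, \eqref{tail} and the decay of $h_x$ imply that $h(t_n,y(t_n))\to\psi_+$. Hence $r(t_n)\to(\beta-m)f(\psi_+)/(\beta-\psi_+)=\ell(m)$.
\end{proof}

\noindent{\bf Step 3:} {\em Counting cycles.}
For large $n$, the $n$-th {\em cycle} is the time interval on which $\theta-2\pi n\in[0,2\pi]$. On that interval,
\begin{equation}\label{weight}
  \frac{{\rm d}t}{{\rm d}\theta}\,=\,\frac{2\theta}{\mu^2(s+y')}\,=\,\frac{4\pi n}{\mu^2s}\bigl(1+\cO(\kappa)+\cO(1/n)\bigr)\,.
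\end{equation}
Assume that all times in the cycle are good. On its first quarter, $D'\ge-r\ge\kappa_1(\cos\theta-0.52)$, and $\int_0^{\pi/2}(\cos\theta-0.52)\dd\theta>0$. If $\kappa$ is small and $n$ is large, \eqref{weight} shows that $D\ge n/C_*>D_*$ at the end of that quarter. By Lemma~\ref{l:merged}, we have $j<\delta$ at that time.

On the next two quarters $r\ge24\delta$ by \eqref{rasym}, so Lemma~\ref{l:merged} prevents $j$ from taking the value $\delta$. There we thus have $j<\delta$ and $D'\le\kappa_1(\cos\theta-\frac12)+2\delta$. On the first and last quarters, either $j<\delta$ or $|j-r|\le\delta$, so $D'\le\kappa_1/2+2\delta$. The integral of these upper bounds with respect to $\theta$ over the cycle is
\[
  \kappa_1\Bigl(-2-\frac\pi2\Bigr)+\kappa_1\frac\pi2+4\pi\delta\,<\,-\kappa_1\,.
\]
By \eqref{weight}, $D$ decreases by at least $n/C_*$ over such a cycle.

Over any cycle, $D$ increases by at most $C_*n$. Since $D\ge0$, at least $N/C_*$ of the first $N$ cycles contain a time that is not good, once $N$ is large. Each such time starts an interval of length $\epsilon/C$ that is counted in $M_{\epsilon/2}$. The lengths of the cycles tend to infinity, and the $N$-th cycle ends before time $C_*N^2$. Hence $M_{\epsilon/2}(T)\ge\sqrt T/C_*$ for large $T$. Decreasing $\epsilon$ completes the proof of Proposition~\ref{p:lower}. \qed

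\section{Discussion}\label{s:6}

We have shown that elements of an $\omega$-limit set other than constants and shocks are visited only during a set of times of density zero. The optimal size of that set is governed by the affine pieces of the flux, and convexity plays no role.

The classification is complete for $E_\epsilon$, but not for $M_\epsilon$. If $f$ has an affine piece without being affine on $K$, our results place the worst-case growth of $M_\epsilon$ between $\log T$ and $\sqrt T$, and the upper rate is attained under the assumptions of Proposition~\ref{p:lower}c). That construction needs a shock which can split. We therefore expect the logarithmic rate for all convex fluxes, including those with affine pieces, but we have not proved it.

The dependence of the constants in \eqref{upper} on $\epsilon$ comes in part from the compactness argument of Lemma~\ref{l:detect}, and is not explicit. Finally, the flux curve and the energy \eqref{energy} are specific to one space dimension, so new tools would be needed in higher dimensions.

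\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{l:BB}}\label{s:A1}

With $a=f'(u)$, we have $\xi_t=(\xi_x-a\xi)_x$. Let $n=(\eta^2+|\xi|^2)^{1/2}$, where $\eta>0$. Integrating by parts and using Young's inequality, we find
\[
  \frac{\rm d}{{\rm d}t}\int_\T n\dd x\,=\,-\int_\T\frac{J^2+\eta^2|\xi_x|^2-\eta^2a\,\xi\cdot\xi_x}{n^3}\dd x\,\le\,-\int_\T\frac{J^2}{n^3}\dd x+L^2P\eta\,.
\]
We integrate over a bounded time interval and let $\eta\to0$. This gives the monotonicity of $\Lambda_\Gamma$ and the first bound in \eqref{BB}.

Let $\Omega$ be the strip $\{0<y-x<2P\}$, modulo the translation by $(2P,2P)$. The function $g(t,x,y)=\xi(t,x)\wedge\xi(t,y)$ vanishes on $\partial\Omega$ and solves
\[
  g_t+\bigl(a(t,x)g\bigr)_x+\bigl(a(t,y)g\bigr)_y\,=\,g_{xx}+g_{yy}\,.
\]
Write $g=g^+-g^-$, where $g^\pm\ge0$ solve the same Dirichlet problem, with the positive and negative parts of $g(t_0)$ as initial data. Then $\frac{\rm d}{{\rm d}t}\int_\Omega g^\pm=-\int_{\partial\Omega}|\nabla g^\pm|$. On $\partial\Omega$ we have $|\nabla g|=\sqrt2\,|J(t,x)|$. Therefore
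\[
  4\int_{t_0}^\infty\!\!\int_\T|J|\dd x\dd t\,=\,\int_{t_0}^\infty\!\!\int_{\partial\Omega}|\nabla g|\,\le\,\int_\Omega|g(t_0)|\,\le\,\Lambda_\Gamma(t_0)^2\,,
\]
which implies the second bound. \qed

\subsection{Proof of Lemma~\ref{l:rho}}\label{s:A2}

For $|x|\le1$, the function $\rho$ is bounded and has bounded support in $q$. By symmetry it remains to consider $x\ge1$. The linearized ODE gives
\[
  \phi_p(x)\,=\,\exp\int_0^xf'(\phi(y))\dd y\,,\qquad
  Z\,:=\,-\phi_q(x)\,=\,\int_0^x\frac{\phi_p(x)}{\phi_p(y)}\dd y\,\ge\,e^{-L-1}\,.
\]
For fixed $x$ and $u$, the relation $\phi(x;p,q)=u$ defines $p$ as an increasing function of $q$, with ${\rm d}p/{\rm d}q=Z/\phi_p(x)$. Thus $\rho(x,u,q)\dd q=\rho_0(p,q)Z^{-1}\dd p$. As $\rho_0$ has compact support, the first bound follows.

If $f(u)\ne q$, then $\phi$ is strictly monotone and $\phi'(y)=\phi_p(y)\phi'(0)$. By the Cauchy--Schwarz inequality,
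\[
  Z\,=\,|f(u)-q|\int_0^x\frac{{\rm d}y}{|\phi'(y)|}\,\ge\,|f(u)-q|\,\frac{x^2}{|u-p|}\,.
\]
Hence $\int|f(u)-q|\,\rho\dd q\le x^{-2}\int|u-p|\,\rho_0\dd p\le Cx^{-2}$. \qed

\end{document}
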